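\documentclass[reqno]{amsart}

\usepackage{hyperref}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\step}[1]{\medskip\noindent\textit{#1.}}

\title[Busemann spaces without strainers]{Topological regularity of Busemann spaces without strainers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three main theorems of Fujioka--Gu on Busemann spaces of nonpositive curvature: the recognition of manifolds by their punctured balls, the discreteness of the singular set of a homology manifold, and the fact that a globally Busemann $4$-manifold is Euclidean.
The theory of strainers is replaced by one Lipschitz projection onto small spheres.
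We obtain the disjoint disks property by pushing a disk onto finitely many such spheres.
In dimension four, we show directly that complements of balls are simply connected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A complete geodesic space is called \textit{BNPC}, or nonpositively curved in the sense of Busemann, if the distance between any two constant-speed geodesics is a convex function of time.
It is the Finsler counterpart of the CAT($0$) condition, and it holds in all CAT($0$) spaces and all strictly convex Banach spaces.
A metric space is \textit{locally BNPC} if each point has a neighborhood that is BNPC in the restricted metric.

The topology of CAT($0$) homology manifolds was determined by Lytchak--Nagano \cite{LN:geo}, \cite{LN:top} and Lytchak--Nagano--Stadler \cite{LNS}, following Thurston \cite{Th}.
Fujioka--Gu \cite{FG} carried these results over to BNPC spaces.
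They built a theory of strainers adapted to the Finsler setting, and then applied the topological arguments of the papers just mentioned.
The aim of this paper is to prove their main theorems by a shorter route, which simplifies both the geometry and the topology.

\subsection{Main results}

The following are \cite[Theorems 1.1--1.3]{FG}.

\begin{thm}\label{thm:reg}
A locally compact, locally BNPC space $X$ is a topological $n$-manifold if and only if, for each $p\in X$, the punctured balls around $p$ in a BNPC neighborhood are homotopy equivalent to $S^{n-1}$.
\end{thm}

\begin{thm}\label{thm:sing}
The non-manifold points of a locally BNPC homology manifold form a discrete set.
\end{thm}

\begin{thm}\label{thm:four}
Every BNPC topological $4$-manifold is homeomorphic to $\R^4$.
\end{thm}

\subsection{Main tool}

Near a point $x$, one can move toward $x$ continuously along geodesics.
One cannot move away from $x$ in the same manner, because geodesics branch.
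However, the possible extensions of a short geodesic from $x$ are close to each other, and balls are convex.
So we can average the extensions.
The result is a locally Lipschitz \textit{radial projection} $\Pi(z,s)$, which moves $z$ almost radially to the sphere of radius $s$ around $x$ (Proposition \ref{prop:rad}).
We use it in three ways.

In dimensions $n\ge5$, we need the disjoint disks property.
Since $\Pi$ lets us move to either side of a small sphere, any disk can be pushed off a compact subset of that sphere of dimension $\le n-3$.
The main observation is that \emph{any disk missing the centers can be pushed, by a small Lipschitz deformation, into the union of the boundaries of finitely many small balls covering it}.
Applied to a Lipschitz disk, this produces an image of dimension $\le2$, which every other disk can therefore avoid.
The argument is the same for all $n\ge5$ and needs no induction.

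In dimensions $3$ and $4$, the projection $\Pi$ is an explicit lifting function for the distance from $x$.
We apply the bundle recognition theorem once or twice, respectively.

For Theorem \ref{thm:four}, we use $\Pi$ to show that the exterior of a ball is locally simply connected along its boundary.
Letting the radius grow, we see that the whole exterior is simply connected, and Freedman's theorem applies.

\subsection{Comments}

The proofs in \cite{FG} use strainer maps of all ranks, their extended and half versions, and the fibration theorems of Ungar and Raymond.
They then run the induction on strainer fibers from \cite{LN:top}, remove isolated singularities by a further recognition theorem, and, for Theorem \ref{thm:four}, appeal to the analysis of large spheres in \cite{LNS} and to Thurston's tame point theorem \cite{Th}.
None of these is used here.
The sequel \cite{FG:geo} reformulates strainers by means of tangent cones, but takes the regularity theorem from \cite{FG}.
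Everything we quote without proof is either elementary convexity or a general theorem of topology; see Section \ref{sec:pre}.
We do not address the further results of \cite{FG}, such as the stability theorem or the regularity of large spheres.

Several ingredients have earlier sources.
Lemmas \ref{lem:punc} and \ref{lem:tiny} are standard (\cite{LN:geo}, \cite{LN:top}, \cite[Section 3]{FG}).
The two uniform limits that begin the proof of Proposition \ref{prop:rad} correspond to the two angles of \cite[Section 4]{FG}.
The contraction of a hemisphere in Proposition \ref{prop:ext} is a variant of the one in \cite[Section 6.3]{FG}, which extends \cite[Proposition 5.5]{LNS}, and the connectedness of the fibers of the geodesic contraction goes back to \cite{Th}.
Lemma \ref{lem:sph} is modeled on general position arguments in products with a line \cite{Da:ddp}, and Lemma \ref{lem:push} on the Federer--Fleming projection \cite{FF}.
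For CAT($0$) complexes, the passage from links to connectivity at infinity appears in \cite{BMM}.
Distance coordinates and Baire arguments were used to find manifold points of G-spaces in \cite{FG:fin} and \cite{FG:ball}; the latter gives a short construction from a Helly theorem, whereas Proposition \ref{prop:mfd} uses differentiation.
To our knowledge, the proof of the disjoint disks property and the direct proof of simple connectivity at infinity are new, also for CAT($0$) spaces.

\step{Organization}
Section \ref{sec:pre} fixes notation and lists the topological theorems we quote.
Section \ref{sec:fac} contains four elementary facts.
In Section \ref{sec:key}, we construct radial projections and manifold points.
In Section \ref{sec:ddp}, we establish the disjoint disks property.
The main theorems are proved in Section \ref{sec:prf}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

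We write $|xy|$ or $d_x(y)$ for the distance.
The open ball, closed ball, sphere, and open punctured ball are $B(x,r)$, $\bar B(x,r)$, $\partial B(x,r)$, and $B^*(x,r)$.
Maps are continuous, approximations are uniform, and simply connected spaces are nonempty and path-connected.
The case $n=0$ of the theorems is trivial, so we always take $n\ge1$.

\subsection{BNPC spaces}

In a BNPC space, two points $x,y$ are joined by a unique geodesic $xy$.
We write $[x,y]_\tau$, $0\le\tau\le1$, for its constant-speed parametrization.
By definition,
\begin{equation}\label{eq:conv}
\bigl|[x,y]_\tau\,[x',y']_\tau\bigr|\le(1-\tau)|xx'|+\tau|yy'|.
\end{equation}
Distance functions are convex along geodesics, balls are convex, and convex sets are contractible and locally contractible.
A unit-speed local geodesic $\gamma$ is minimizing, because $d_{\gamma(0)}\circ\gamma$ is convex and $1$-Lipschitz with initial slope $1$.

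Following \cite{LN:geo} and \cite{FG}, we call $B=B(o,\ell)$ a \textit{tiny ball} if $10\bar B:=\bar B(o,10\ell)$ is compact and BNPC.
In a locally compact, locally BNPC space, all small balls around a given point are tiny.
A locally compact BNPC space is proper, so all its balls are tiny.

\subsection{Homology manifolds}

A \textit{homology $m$-manifold} is a locally compact, separable metric space of finite dimension whose local integral homology at each point is that of $\R^m$.
For a homology manifold \textit{with boundary}, we also allow points with zero local homology, and these form the boundary.

A finite-dimensional, locally contractible metric space is an ANR.
So is a compact metric space that is dominated by ANRs through arbitrarily small homotopies \cite{Ha}.
A map from a closed subset of a compact metric space of dimension $\le2$ to $S^2$ extends to the whole space, and the topological dimension never exceeds the Hausdorff dimension \cite[Chapters VI, VII]{HW}.
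If $A$ is closed in an ANR homology $m$-manifold $M$, then Alexander duality \cite[Chapter V]{Br} gives
\begin{equation}\label{eq:dual}
H_j(M,M\setminus A;\mathbb Z/2)\cong\check H_c^{m-j}(A;\mathbb Z/2).
\end{equation}
In particular, if $\dim A\le m-2$, then $A$ is nowhere dense and separates no connected open subset of $M$.

\subsection{Recognition theorems}

Besides the $3$-dimensional Poincar\'e conjecture, proved by Perelman (see \cite{MT}), we use four theorems.
The first part of the next one is classical \cite[Chapter IX]{Wi}.
The second follows from the first, Mitchell's theorem that the boundary is a homology manifold \cite{Mi}, and Lefschetz duality (cf.\ \cite[Proposition 2.8]{Th}).

\begin{thm}\label{thm:low}
A homology manifold of dimension $\le2$ is a topological manifold.
The boundary of a compact contractible ANR homology $3$-manifold with boundary is homeomorphic to $S^2$.
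\end{thm}

For the next theorem, see \cite[Theorems 1.1--1.4]{Fe} and the formulation in \cite[Theorem 4.8]{LN:top}.
We need it only for $m=2,3$.

\begin{thm}\label{thm:bdl}
A Hurewicz fibration from a finite-dimensional, locally compact ANR onto an open interval is a fiber bundle if all its fibers are closed topological $m$-manifolds.
\end{thm}

A metric space has the \textit{disjoint disks property} if any two maps from $D^2$ into it can be approximated by maps with disjoint images.
The following combines the theorems of Edwards \cite{Da} and Quinn \cite{Qu} (cf.\ \cite[Section 6.1]{LN:top}).

\begin{thm}\label{thm:eq}
A connected ANR homology $n$-manifold, $n\ge5$, is a topological manifold if it has the disjoint disks property and contains a manifold point.
\end{thm}

The last one is due to Freedman \cite[Corollary 1.2]{Fr}.

\begin{thm}\label{thm:fr}
A contractible topological $4$-manifold without boundary that is simply connected at infinity is homeomorphic to $\R^4$.
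\end{thm}

\section{Facts}\label{sec:fac}

In this section, we prove four elementary lemmas.
The first contains the ``only if'' part of Theorem \ref{thm:reg}.

\begin{lem}\label{lem:punc}
Let $p$ be a point of a BNPC space $Y$.
All punctured balls around $p$, open or closed, are homotopy equivalent, and $H_j(Y,Y\setminus\{p\})\cong\tilde H_{j-1}(B^*(p,r))$.
If $p$ has a neighborhood homeomorphic to $\R^n$, they are homotopy equivalent to $S^{n-1}$.
\end{lem}

\begin{proof}
The inclusion of one punctured ball in a larger one has the homotopy inverse $z\mapsto[p,z]_\tau$ for small $\tau>0$.
The formula follows by excision, since balls are contractible.
In a Euclidean neighborhood, choose punctured metric balls $B_i$ and concentric punctured coordinate balls $E_i$ around $p$ with $B_1\subset E_1\subset B_2\subset E_2$.
The inclusions $B_1\subset B_2$ and $E_1\subset E_2$ are homotopy equivalences, and hence so is $E_1\subset B_2$.
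\end{proof}

From now on, we make the following assumption.
\begin{itemize}
\item[$(*)$] $X$ is locally compact and locally BNPC, and has the local homology of $\R^n$ at every point.
We denote by $B=B(o,\ell)$ a tiny ball in $X$.
\end{itemize}
It holds in Theorems \ref{thm:sing} and \ref{thm:four} and, by Lemma \ref{lem:punc}, in the ``if'' part of Theorem \ref{thm:reg}.

\begin{lem}\label{lem:tiny}
\begin{enumerate}
\item Every nonconstant geodesic of length $\le9\ell$ starting in $B$ extends to length $9\ell$.
\item There is $N$ such that, for $x\in B$ and $\rho\le\ell/4$, the ball $\bar B(x,4\rho)$ contains at most $N$ points with mutual distances $\ge\rho$.
\item $B$ is an ANR homology $n$-manifold.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose a geodesic ending at $x\in B(o,10\ell)$ cannot be prolonged, and take $q\ne x$ on it close to $x$.
Then the geodesic contraction to $q$ preserves a small punctured ball around $x$, which contradicts $(*)$.
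Together with completeness, this proves (1).
For (2), prolong the geodesics from $x$ to the given points by the factor $\ell/(4\rho)$.
By \eqref{eq:conv}, the new endpoints have mutual distances $\ge\ell/4$ in the compact set $10\bar B$.
By (2), $B$ has finite Hausdorff dimension, and (3) follows.
\end{proof}

The next lemma is the usual partition of unity argument, with geodesics in place of segments.

\begin{lem}\label{lem:sel}
Let $M$ be a separable metric space, and let $C(z)\subset10\bar B$ be convex for each $z\in M$.
Suppose every point of $M$ has a neighborhood $U$ with $\bigcap_{z\in U}C(z)\ne\emptyset$.
Then there is a locally Lipschitz map $e:M\to10\bar B$ with $e(z)\in C(z)$ for all $z$.
\end{lem}

\begin{proof}
Take a countable, locally finite open cover $U_1,U_2,\dots$ of $M$ and points $q_i\in\bigcap_{z\in U_i}C(z)$.
Take locally Lipschitz functions $\chi_i:M\to[0,1]$ vanishing outside $U_i$, with $\max_i\chi_i=1$.
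Set $e_0\equiv o$ and $e_i(z)=[e_{i-1}(z),q_i]_{\chi_i(z)}$.
These maps are locally Lipschitz, and the sequence is locally eventually constant.
Once an index with $\chi_i(z)=1$ is reached, $e_i(z)$ lies in $C(z)$, and it stays there by convexity.
Let $e=\lim e_i$.
\end{proof}

Let $f:W\to I$ be a map from a nonempty space to an open interval.
A \textit{slicing map} for $f$ is a map $\Pi:W\times I\to W$ such that
\[f(\Pi(z,s))=s,\qquad\Pi(z,f(z))=z.\]

\begin{lem}\label{lem:slice}
If $f$ has a slicing map, then $f$ is a Hurewicz fibration and each fiber is homotopy equivalent to $W$.
If moreover $W$ is an ANR homology $m$-manifold, then each fiber is an ANR homology $(m-1)$-manifold.
\end{lem}

\begin{proof}
The formula $\Pi(z,\omega(\cdot))$ lifts a path $\omega$ starting at $f(z)$, continuously in $(z,\omega)$.
So $f$ is a Hurewicz fibration.
The fiber $F=f^{-1}(s)$ is a retract of $W$ via $\Pi(\cdot,s)$.
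Consider
\[\varphi=\Pi|_{F\times I}:F\times I\to W,\qquad\psi=(\Pi(\cdot,s),f):W\to F\times I.\]
The maps $\varphi\psi$ and $\psi\varphi$ are homotopic to the identities through
\[z\mapsto\Pi(\Pi(z,s'),f(z)),\qquad(y,t)\mapsto(\Pi(\Pi(y,s''),s),t),\]
where $s'$ moves linearly from $s$ to $f(z)$, and $s''$ from $t$ to $s$.
All these maps preserve levels and fix $F=F\times\{s\}$ pointwise.
Thus $W\simeq F$, and for $y\in F$ the pair $(W,W\setminus\{y\})$ is homotopy equivalent to $(F,F\setminus\{y\})\times(I,I\setminus\{s\})$.
Hence $H_{j+1}(W,W\setminus\{y\})\cong H_j(F,F\setminus\{y\})$.
\end{proof}

\section{Key lemmas}\label{sec:key}

In this section, we carry out the two geometric constructions of the paper.
They are independent of each other.

\subsection{Radial projections}

The point $p$ in the following statement matters only in dimension $4$.

\begin{prop}\label{prop:rad}
Let $x,p\in B$.
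For all sufficiently small $r>0$, the function $d_x:B^*(x,r)\to(0,r)$ has a locally Lipschitz slicing map $\Pi$ with the following properties.
If $t=|xz|$ and $s\le4t$, then
\begin{gather}
|z\,\Pi(z,s)|\le2|s-t|,\label{eq:move}\\
\bigl|d_p(\Pi(z,s))-d_p(z)-u(z)(s-t)\bigr|\le\tfrac1{10}|s-t|,\label{eq:slope}
\end{gather}
where $u(z)=(|pz|-|px|)/|xz|$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the compact set of unit-speed geodesics $[0,\ell]\to X$ starting at $x$.
Set
\[a_t(\gamma,\gamma')=\frac{|\gamma(t)\gamma'(t)|}t,\qquad b_t(\gamma)=\frac{|p\gamma(t)|-|px|}t.\]
By convexity, these bounded functions are nondecreasing in $t$.
By \eqref{eq:conv}, they are $1/\ell$-Lipschitz in each of the endpoints $\gamma(\ell)$, $\gamma'(\ell)$.
Hence they converge uniformly as $t\to0$.
Put $\varepsilon=1/60$, and choose $r\le\ell/5$ so that both vary by less than $\varepsilon$ for $t\in(0,5r]$.

\step{Step 1: averaging the extensions}
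For $z\in B^*(x,r)$ and $t=|xz|$, let
\[E(z)=\{\gamma(5t)\mid\gamma\in\Gamma,\ \gamma(t)=z\}.\]
This is a nonempty compact set, and it depends upper semicontinuously on $z$.
Its diameter is less than $5\varepsilon t$, since $a_t(\gamma,\gamma')=0$ implies $a_{5t}(\gamma,\gamma')<\varepsilon$.
So the convex set $C(z)=\bigcap_{w\in E(z)}B(w,5\varepsilon t)$ contains $E(z)$, and each of its points belongs to $C(z')$ for all $z'$ near $z$.
Lemma \ref{lem:sel} gives a locally Lipschitz map $e$ with $e(z)\in C(z)$.

\step{Step 2: the case $s\le4t$}
Fix $\gamma\in\Gamma$ with $\gamma(t)=z$, and let $\alpha(\tau)=[z,e(z)]_\tau$.
By \eqref{eq:conv},
\begin{equation}\label{eq:close}
|\alpha(\tau)\,\gamma(t+4t\tau)|\le5\varepsilon t\tau.
\end{equation}
Therefore the convex function $d_x\circ\alpha$ starts at $t$ and has slope $\ge3t$.
For $t\le s\le4t$, there is thus a unique $\tau$ with $d_x(\alpha(\tau))=s$.
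It satisfies $\tau\le(s-t)/(3t)$, and the bound on the slope makes it locally Lipschitz in $(z,s)$.
Define $\Pi(z,s)=\alpha(\tau)$ in this case, and $\Pi(z,s)=[x,z]_{s/t}=\gamma(s)$ for $s\le t$.

In the first case, \eqref{eq:close} gives $|t+4t\tau-s|\le5\varepsilon t\tau$.
So in both cases,
\begin{equation}\label{eq:almost}
|\Pi(z,s)\,\gamma(s)|\le4\varepsilon|s-t|.
\end{equation}
This proves \eqref{eq:move}.
All difference quotients of the convex function $d_p\circ\gamma$ on $[0,r]$ lie between $b_0:=\lim_{t\to0}b_t(\gamma)$ and the quotient over $[r,2r]$, which is $2b_{2r}(\gamma)-b_r(\gamma)\le b_0+2\varepsilon$.
One of them is $u(z)$.
Hence
\[\bigl|d_p(\gamma(s))-d_p(z)-u(z)(s-t)\bigr|\le2\varepsilon|s-t|.\]
Adding \eqref{eq:almost}, we obtain \eqref{eq:slope}.

\step{Step 3: the general case}
For arbitrary $s\in(0,r)$, iterate the map $z\mapsto\Pi(z,\min\{s,4|xz|\})$.
After a locally bounded number of steps, the point reaches $\partial B(x,s)$ and stays fixed.
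We define $\Pi(z,s)$ to be this point.
\end{proof}

For each $x\in B$, we fix a radius $r(x)$ and a map $\Pi_x$ as in Proposition \ref{prop:rad} (with $p=x$), such that $B(x,r(x))\subset B$.
The balls and spheres around $x$ of radius less than $r(x)$ will be called \textit{good}.
By Lemma \ref{lem:slice}, a good sphere is a compact ANR homology $(n-1)$-manifold that is homotopy equivalent to $B^*(x,r(x))$.

\subsection{Manifold points}

The following will be needed to apply Theorem \ref{thm:eq}.

\begin{prop}\label{prop:mfd}
Every nonempty open set $U\subset B$ contains a manifold point.
\end{prop}

\begin{proof}
Rescale so that $\ell=1$, and let $(p_i)$ be a dense sequence in $Y=10\bar B$.
For $y,q\in Y$, set
\[v_i(y,q)=\lim_{\tau\downarrow0}\frac{d_{p_i}([y,q]_\tau)-d_{p_i}(y)}\tau.\]
By convexity the limit is an infimum, so $v_i$ is upper semicontinuous in $y$.
It is $1$-Lipschitz in $q$ by \eqref{eq:conv}.
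By the Baire theorem, there is $x\in U$ at which all the functions $v_i(\cdot,p_j)$ are continuous.
Then $v_i(y,q)\to v_i(x,q)$ as $y\to x$, uniformly in $q$.
The right derivative of $d_{p_i}([y,q]_\tau)$ in $\tau$ is $v_i([y,q]_\tau,q)/(1-\tau)$.
Integrating, we get
\begin{equation}\label{eq:diff}
\frac{d_{p_i}([y,q]_\tau)-d_{p_i}(y)}\tau\to v_i(x,q)\quad\text{as }(y,\tau)\to(x,0),\text{ uniformly in }q.
\end{equation}

\step{Step 1: the derivatives form a vector space}
Put $v(q)=(v_i(x,q))_i$, a bounded sequence, and use the supremum norm.
The map $v$ is $1$-Lipschitz, and $v([x,q]_\tau)=\tau v(q)$.
Moreover $\|v(q)\|=|xq|$, since $|v_i(x,q)|\le|xq|$ and $v_i(x,q)\le|p_iq|-|p_ix|$, where $p_i$ may be taken close to $q$.
Let $V$ be the set of nonnegative multiples of elements of $v(\bar B(x,1))$.
Since geodesics extend, the elements of $V$ of norm $\le1$ form exactly the compact set $v(\bar B(x,1))$.

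We claim that $V$ is a linear space.
It suffices to show that $v(q)-v(q')\in V$ for $q,q'\in\bar B(x,1/2)$.
The points $y_\tau=[x,q']_\tau$ and $z_\tau=[x,q]_\tau$ are at distance $\le\tau$.
So for small $\tau$ we can write $z_\tau=[y_\tau,w_\tau]_\tau$ with $|y_\tau w_\tau|\le1$.
Along a sequence $\tau\to0$, the points $w_\tau$ converge to some $w\in\bar B(x,1)$.
By \eqref{eq:diff},
\[v_i(x,q)-v_i(x,q')=\lim\frac{d_{p_i}(z_\tau)-d_{p_i}(y_\tau)}\tau=v_i(x,w)\]
for all $i$, which proves the claim.
As its unit ball is compact, $V$ has finite dimension.

\step{Step 2: the chart}
Choose indices $i_1,\dots,i_k$ that give linear coordinates on $V$.
Let $F:Y\to V$ be the map with coordinates $d_{p_{i_1}},\dots,d_{p_{i_k}}$.
By \eqref{eq:diff}, there is $\rho\in(0,1/4)$ such that $\bar B(x,\rho)\subset U$ and
\begin{equation}\label{eq:chart}
\|F([y,q]_\tau)-F(y)-\tau v(q)\|\le\tau/4
\end{equation}
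for $y\in\bar B(x,\rho)$, $q\in\bar B(x,2)$, and $\tau\le2\rho$.
Given distinct $y,z\in\bar B(x,\rho)$, write $z=[y,q]_\tau$ with $|yq|=1$ and $\tau=|yz|$.
Since $\|v(q)\|\ge3/4$, we get $\|F(z)-F(y)\|\ge|yz|/2$.
Thus $F$ embeds $\bar B(x,\rho)$.

Now let $a\in V$ satisfy $\|a-F(x)\|<\rho/4$.
By the last estimate, the minimum of $\|F-a\|$ on $\bar B(x,\rho)$ is attained at a point $y\in B(x,\rho)$.
If $F(y)\ne a$, choose $q\in\partial B(x,1)$ such that $v(q)$ is the unit vector in the direction of $a-F(y)$.
By \eqref{eq:chart}, moving $y$ slightly toward $q$ decreases $\|F-a\|$, a contradiction.
So the image of $\bar B(x,\rho)$ contains a neighborhood of $F(x)$, and $x$ is a manifold point.
\end{proof}

\section{Disjoint disks}\label{sec:ddp}

In this section, we prove the disjoint disks property.
In Section \ref{sec:avoid}, we show that disks can avoid thin subsets of good spheres.
In Section \ref{sec:push}, we push a given disk into such subsets.

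\subsection{Avoidable sets}\label{sec:avoid}

\begin{dfn}
A compact set $A\subset B$ is \textit{avoidable} if every map from a compact polyhedron of dimension $\le2$ to $B$ can be approximated by maps into $B\setminus A$.
\end{dfn}

A finite union of avoidable sets is avoidable: make successively smaller perturbations.

\begin{lem}\label{lem:pt}
If the small punctured balls around $x\in B$ are simply connected, then $\{x\}$ is avoidable.
\end{lem}

\begin{proof}
Let $g:P\to B$ be as in the definition, and let $\varepsilon>0$ be small.
Triangulate $P$ so finely that the union $Q$ of the closed simplices meeting $g^{-1}(x)$ is mapped into $B(x,\varepsilon)$.
The frontier of $Q$ is a subcomplex mapped into $B^*(x,\varepsilon)$.
Since $\dim Q\le2$, this restriction extends to a map $Q\to B^*(x,\varepsilon)$, which we use in place of $g|_Q$.
\end{proof}

\begin{lem}\label{lem:sph}
A compact subset $A$ of a good sphere $S=\partial B(x,s)$ is avoidable if $\dim A\le n-3$.
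\end{lem}

\begin{proof}
Let $g:P\to B$ be as in the definition.
Choose a compact polyhedral neighborhood $Q$ of $g^{-1}(S)$ with $g(Q)\subset B^*(x,r(x))$.
It is enough to approximate $g|_Q$ by maps $g'$ missing $A$.
Indeed, we can then use $[g,g']_\chi$, where $\chi:P\to[0,1]$ is supported in the interior of $Q$ and equals $1$ near $g^{-1}(S)$.

Approximate $d_x\circ g$ on $Q$ by a piecewise linear function $\lambda$ that does not take the value $s$ at any vertex.
Then $G=\lambda^{-1}(s)$ is a graph, and $g|_G$ is close to the map $\Pi_x(g,s):G\to S$.
Since $S$ is an ANR homology $(n-1)$-manifold, \eqref{eq:dual} shows that $A$ is nowhere dense in $S$ and separates no connected open subset of $S$.
So we may subdivide $G$ finely, move the images of the vertices off $A$, and reconnect them by small paths in $S\setminus A$.
This gives a map $k:G\to S\setminus A$ close to $g|_G$.

Extend $k$ to a map from $Q$ to the contractible ANR $B$.
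Interpolating with $g$ along geodesics in a small neighborhood of $G$, we obtain an extension $g_1$ that is close to $g$ on all of $Q$.
Now
\[g'=\Pi_x(g_1,\lambda)\]
is close to $\Pi_x(g,d_x\circ g)=g$.
It equals $k$ on $G$ and misses $S$ outside $G$.
\end{proof}

\subsection{Pushing disks onto spheres}\label{sec:push}

The radii of good balls need not be bounded below.
The point of the next lemma is that we can nevertheless control the total displacement.

\begin{lem}\label{lem:push}
Let $K\subset B$ be compact and $\varepsilon>0$.
There are a finite set $Z\subset K$, good spheres $S_1,\dots,S_m$, and a locally Lipschitz map
\[\Phi:K\setminus Z\to S_1\cup\dots\cup S_m\]
that moves every point by less than $\varepsilon$.
\end{lem}

\begin{proof}
Let $N$ be as in Lemma \ref{lem:tiny}.
Fix $\rho\le\ell/4$ with $8N\rho<\varepsilon$, and put $\rho_k=2^{-k}\rho$ for $k\ge0$.
Take a maximal $\rho_k$-separated subset of $\{x\in K\mid r(x)>2\rho_k\}$, and call the open $\rho_k$-balls around its points the balls of \textit{generation} $k$.
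The balls of all generations cover $K$.
Choose a finite subcover and let $Z$ be its set of centers.
Enlarge each radius by a factor less than $2$, so that none of the boundary spheres meets $Z$.
The balls are still good.

By the choice of $N$, each of the closed balls meets at most $N-1$ others of its generation.
We can therefore divide each generation into $N$ classes, each consisting of balls with disjoint closures.
List the balls class by class as $B_i=B(x_i,s_i)$, $1\le i\le m$, and put $S_i=\partial B_i$.
Define $\Phi_i:B\setminus Z\to B\setminus Z$ by
\[\Phi_i(z)=\begin{cases}\Pi_{x_i}(z,s_i)&\text{if }z\in B_i,\\ z&\text{otherwise.}\end{cases}\]
It is locally Lipschitz, since it equals $\Pi_{x_i}(z,\max\{s_i,|x_iz|\})$ near $\bar B_i$.
Let $\Phi=\Phi_m\circ\dots\circ\Phi_1$.

A point of $K\setminus Z$ lies in some $B_i$, so it is moved at least once.
Its last move puts it on one of the spheres $S_i$.
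A class of generation $k$ moves it at most once, by at most $4\rho_k$.
Hence its total displacement is at most $\sum_k4N\rho_k=8N\rho<\varepsilon$.
\end{proof}

\begin{prop}\label{prop:ddp}
Let $n\ge5$, and let $U\subset B$ be a connected open set all of whose points are avoidable.
Then $U$ has the disjoint disks property and is a topological manifold.
\end{prop}

\begin{proof}
Let $f,g:D^2\to U$, and let $K\subset U$ be a compact neighborhood of $f(D^2)$.
Apply Lemma \ref{lem:push} with $\varepsilon$ so small that $\Phi$ takes values in $U$.
Since $Z$ is avoidable, we can approximate $f$ by a map $f'$ into the interior of $K\setminus Z$.
We may take $f'$ to be Lipschitz, by applying Lemma \ref{lem:sel} to balls of a small fixed radius around its values.

Then $\Phi\circ f'$ is Lipschitz and close to $f$.
Its image $A$ has dimension $\le2\le n-3$ and is the union of the compact sets $A\cap S_i$.
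By Lemma \ref{lem:sph}, $A$ is avoidable.
So $g$ can be approximated by maps missing $A$, which is the disjoint disks property.
Proposition \ref{prop:mfd} and Theorem \ref{thm:eq} finish the proof.
\end{proof}

\section{Proofs}\label{sec:prf}

In Section \ref{sec:loc}, we prove Theorems \ref{thm:reg} and \ref{thm:sing}.
In Section \ref{sec:glo}, we prove Theorem \ref{thm:four}.
The latter does not depend on Sections \ref{sec:ddp} and \ref{sec:loc}.

\subsection{Local results}\label{sec:loc}

It remains to treat dimensions $3$ and $4$.

\begin{lem}\label{lem:cone}
Let $M$ be a metric ANR homology $m$-manifold, $m\in\{3,4\}$, and let $\bar B(x,r)\subset M$ be compact.
Suppose $(0,r)$ is covered by open intervals over which $d_x$ has slicing maps.
If $m=3$, then $x$ is a manifold point.
If $m=4$ and the spheres $\partial B(x,s)$, $s<r$, are $3$-manifolds, then $B(x,r)$ is homeomorphic to the open cone over any one of them, with vertex $x$.
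\end{lem}

\begin{proof}
If $m=3$, the spheres are closed surfaces by Lemma \ref{lem:slice} and Theorem \ref{thm:low}.
In both cases, Lemma \ref{lem:slice} and Theorem \ref{thm:bdl} show that $d_x:B^*(x,r)\to(0,r)$ is a fiber bundle, necessarily trivial.
Its fiber $F$ is compact, so a trivialization extends to a homeomorphism from the open cone over $F$ to $B(x,r)$.
Computing the local homology at $x$, we see that $F$ has the homology of $S^{m-1}$.
If $m=3$, this forces $F\cong S^2$.
\end{proof}

\begin{prop}\label{prop:low}
If $n\le3$, then $X$ is a topological manifold.
If $n=4$, then every good sphere is a closed $3$-manifold, and every good ball is an open cone over such a sphere, with vertex at its center.
\end{prop}

\begin{proof}
For $n\le2$, use Theorem \ref{thm:low}.
For $n=3$, use Proposition \ref{prop:rad} and Lemma \ref{lem:cone}.
Let $n=4$.
By Lemma \ref{lem:cone}, it suffices to show that a good sphere $S=\partial B(p,R)$ is a manifold.
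It is an ANR homology $3$-manifold.
So by the same lemma, it suffices to construct slicing maps for $d_x|_S$ near each $x\in S$.
We do this by successive approximation, as in \cite{BGP}.

Take $r<R/2$ and $\Pi$ from Proposition \ref{prop:rad} for the pair $x,p$, with $B(x,r)\subset B^*(p,r(p))$.
Since $S$ is locally path-connected and has no isolated points, we may assume that $d_x|_S$ takes all values in $(0,r)$.
For $z\in S\cap B^*(x,r)$, $t=|xz|$, and $s\le4t$ in $(0,r)$, set
\[T_s(z)=\Pi_p(\Pi(z,s),R)\in S.\]
Since $u(z)=0$, \eqref{eq:slope} shows that $d_p(\Pi(z,s))$ differs from $R$ by at most $|s-t|/10$.
Applying \eqref{eq:move} to both projections, we obtain
\[|d_x(T_s(z))-s|\le|s-t|/5,\qquad|z\,T_s(z)|\le3|s-t|.\]
Let $I=(a,2a)$ with $a<r/3$, and suppose $s,t\in I$.
Then every iterate $T_s^j(z)$, $j\ge1$, is defined, because its distance from $x$ is within $a/5$ of $s$.
The iterates converge uniformly in $(z,s)$ to a point of $S\cap\partial B(x,s)$, and they all equal $z$ if $s=t$.
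Their limit is a slicing map for $d_x|_S$ over $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
Let $p\in X$ be the center of a tiny ball.
We show that $U=B^*(p,r(p))$ is a manifold.
For $n\le4$, this follows from Proposition \ref{prop:low}.
Let $n\ge5$.
The set $U$ is connected by Lemma \ref{lem:punc}.
Each of its points lies on a good sphere around $p$, and so is avoidable by Lemma \ref{lem:sph}.
Now apply Proposition \ref{prop:ddp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
The ``only if'' part is in Lemma \ref{lem:punc}.
Conversely, suppose all punctured balls are homotopy equivalent to $S^{n-1}$, so that $(*)$ holds.
For $n\le3$, apply Proposition \ref{prop:low}.
For $n=4$, each good sphere is a closed $3$-manifold homotopy equivalent to $S^3$.
It is homeomorphic to $S^3$ by the Poincar\'e conjecture, and so good balls are homeomorphic to $\R^4$.
For $n\ge5$, every point of a tiny ball is avoidable by Lemma \ref{lem:pt}, and Proposition \ref{prop:ddp} applies.
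\end{proof}

\subsection{Global results}\label{sec:glo}

Let $X$ be a BNPC topological $4$-manifold.
All its balls are tiny, and geodesics extend indefinitely.
Fix $p\in X$, and for $R\ge0$ write
\[U_R=X\setminus\bar B(p,R).\]
We first study $U_R$ near its boundary.

\begin{prop}\label{prop:ext}
Let $R>0$ and $x\in\partial B(p,R)$.
Then $\bar B(x,t)\cap U_R$ is simply connected for all sufficiently small $t>0$.
\end{prop}

\begin{proof}
Take $r$ and $\Pi$ from Proposition \ref{prop:rad} for the pair $x,p$, and let $t<\min\{r,R\}$.
By Lemmas \ref{lem:punc} and \ref{lem:slice}, $\Sigma=\partial B(x,t)$ is a simply connected ANR homology $3$-manifold.

\step{Step 1}
For $0<\eta\le1/20$, put
\[H=\Sigma\cap\bar B(p,R+\eta t),\qquad T=\Sigma\cap\partial B(p,R+\eta t).\]
We claim that $T\cong S^2$.
Let $x_0$ be the point of $\Sigma$ on the geodesic $px$.
For $y\in H$, set $z_\tau=[y,x_0]_\tau$.
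By convexity and the triangle inequality,
\[|pz_\tau|\le R+\eta t-\tau t,\qquad t\ge|xz_\tau|\ge\max\{1-2\tau,\ \tau-\eta\}\,t\ge t/4.\]
In particular, $u(z_\tau)\le4\eta\le1/5$.
Define $G_\tau(y)=\Pi(z_\tau,t)\in\Sigma$.
By \eqref{eq:slope},
\[d_p(G_\tau(y))\le|pz_\tau|+\tfrac3{10}(t-|xz_\tau|)\le R+\eta t-\tfrac25\tau t.\]
Thus $G$ contracts $H$ to $x_0$, and $G_\tau(H)\subset H\setminus T$ for all $\tau>0$.

The set $H\setminus T$ is open in $\Sigma$, so it is an ANR homology $3$-manifold.
It dominates $H$ through arbitrarily small homotopies, so $H$ is an ANR.
For $y\in T$, the homotopy $G$ contracts both $H$ and $H\setminus\{y\}$, so the local homology of $H$ at $y$ vanishes.
Hence $H$ is a compact contractible ANR homology $3$-manifold with boundary $T$.
The claim follows from Theorem \ref{thm:low}.

\step{Step 2}
We show that $\Sigma\cap U_R$ is simply connected.
Each of its compact subsets lies in $K=\Sigma\cap\{d_p\ge R+\eta t\}$ for some $\eta$ as above.
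So it suffices to show that $K$ is simply connected.
Let $j\in\{1,2\}$.
A map $\partial D^j\to K$ extends to a map $\varphi:D^j\to\Sigma$.
Since $T\cong S^2$, the restriction of $\varphi$ to $\varphi^{-1}(T)$ extends to a map $\varphi^{-1}(H)\to T$.
Using this map on $\varphi^{-1}(H)$ and $\varphi$ on $\varphi^{-1}(K)$, we get an extension $D^j\to K$.

\step{Step 3}
Consider the proper surjection
\[\mu:\Sigma\times(0,1]\to\bar B(x,t)\setminus\{x\},\qquad\mu(y,\tau)=[x,y]_\tau.\]
We claim that its fibers are connected.
Over $\Sigma$ they are points.
For $z\in B^*(x,t)$, let
\[A=\{w\in\bar B(x,t)\mid z\in xw\},\]
so that $\mu^{-1}(z)\cong A\cap\Sigma$.
The compact set $A$ is star-shaped about $z$, and $B(x,t)\setminus A$ is star-shaped about $x$.
By \eqref{eq:dual} in $B(x,t)$,
\[\check H^*(A,A\cap\Sigma;\mathbb Z/2)=\check H_c^*(A\cap B(x,t);\mathbb Z/2)=0.\]
Since $A$ is contractible, $A\cap\Sigma$ is connected.

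Let $V=\bar B(x,t)\cap U_R$.
The function $\tau\mapsto d_p([x,y]_\tau)$ is convex and starts at $R$, so once it exceeds $R$, it stays above $R$.
Hence $\mu^{-1}(V)$ deformation retracts onto $(\Sigma\cap U_R)\times\{1\}$, and it is simply connected by Step 2.
In particular, $V$ is connected, and $\mu:\mu^{-1}(V)\to V$ lifts to the universal cover of the ANR $V$.
The lift is constant on the fibers of $\mu$, as they are connected.
Since $\mu$ is a quotient map over $V$, the lift descends to a section of the universal cover.
Therefore $V$ is simply connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
The space $X$ is contractible, and each $U_R$ is connected by \eqref{eq:dual}.
In view of Theorem \ref{thm:fr}, it suffices to show that each $U_R$ is simply connected.

\step{Step 1}
Fix $R>0$.
We find $\varepsilon\in(0,R)$ such that any loop in $U_R$ that bounds a disk in $U_{R-\varepsilon}$ also bounds one in $U_R$.

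Cover $\partial B(p,R)$ by finitely many open balls $B(x,t)$ as in Proposition \ref{prop:ext}.
A subset of $U_R$ of sufficiently small diameter lies either in one of them or in a convex ball contained in $U_R$.
So there is $\beta>0$ such that loops in $U_R$ of diameter $<\beta$ contract in $U_R$.
Repeating this with radii $t<\beta/6$, we find $\varepsilon<\min\{R,\beta/3\}$ such that any two points of $U_R$ at distance $<3\varepsilon$ are joined in $U_R$ by a path of diameter $<\beta/3$.

Let $\varphi:D^2\to U_{R-\varepsilon}$ satisfy $\varphi(\partial D^2)\subset U_R$.
Triangulate $D^2$ so that the images of the simplices have diameter $<\varepsilon$.
Keep $\varphi$ on $\partial D^2$.
Move the image of each interior vertex by $\varepsilon$ along an extension of the geodesic from $p$; it then lies in $U_R$.
Map the interior edges to paths in $U_R$ of diameter $<\beta/3$.
The boundary of each triangle now has image of diameter $<\beta$, and so it can be filled in $U_R$.

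\step{Step 2}
Let $c$ be a loop in $U_{R_0}$, and let $J$ be the set of $R\in[0,R_0]$ such that $c$ bounds a disk in $U_R$.
This is an interval, and it contains $0$ because punctured balls around $p$ are simply connected.
It is open in $[0,R_0]$ since disks are compact, and closed by Step 1.
Hence $R_0\in J$, and the proof is complete.
\end{proof}

\end{document}
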